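\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\arXiv[1]{\href{https://arxiv.org/abs/#1}{\nolinkurl{arXiv:#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand\bC{\mathbb C}
\newcommand\bM{\mathbb M}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cZ{\mathcal Z}
\newcommand\rB{\mathrm B}
\newcommand\rC{\mathrm C}
\newcommand\rD{\mathrm D}
\newcommand\rO{\mathrm O}
\newcommand\rU{\mathrm U}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\Co{\mathrm{Co}}
\DeclareMathOperator\homology{H}
\renewcommand\H{\homology}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Fun{Fun}
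\DeclareMathOperator\tr{tr}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\Rep{\mathrm{Rep}}
\newcommand\define[1]{\emph{#1}}

\title{A Short Computation of the Moonshine Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd proved that the anomaly $\omega^\natural \in \H^3(\bM,\rU(1))$ of the Monster's action on the moonshine module has order $24$, and that it is neither a Chern class nor a fractional Pontryagin class. This paper gives a short proof, which needs no machine computation, no T-duality, and no information about the third cohomology of any sporadic group. The upper bound comes from tensoring with one cyclic symmetry of the $E_8$ theory and applying a Galois automorphism. The rest is deduced from three McKay--Thompson series.
\end{abstract}
\maketitle

\section{Introduction}

A finite group $G$ of symmetries of a holomorphic conformal field theory $V$ has one twisted sector for each of its elements. These sectors fuse according to the group law. The associator of their fusion is a class $\omega_V \in \H^3(G,\rU(1))$, called the \define{anomaly}, which vanishes exactly when $G$ can be gauged. Section~\ref{orbifolds} contains what we need about anomalies in general: Section~\ref{foundations} collects standard facts, Section~\ref{killing} proves a lemma in group cohomology, and Section~\ref{galois} applies that lemma to Galois conjugation. Our aim is a short proof of Johnson-Freyd's theorem on the anomaly $\omega^\natural$ of the Monster $\bM$ acting on the moonshine module $V^\natural$:

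\begin{theorem}[\cite{JF}]\label{main}
The class $\omega^\natural \in \H^3(\bM,\rU(1))$ has order exactly $24$. It is not equal to $c_2(R)$ for any complex representation $R$ of $\bM$, nor to $\frac{p_1}2(R)$ for any real representation $R$ of~$\bM$.
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{monster}. In Section~\ref{lower} we restrict $\omega^\natural$ to subgroups of orders $3$ and $16$ and find that its order is a multiple of $24$. In Section~\ref{chern} we show that Chern and fractional Pontryagin classes cannot tell the conjugacy classes $4\rC$ and $4\rD$ apart, whereas $\omega^\natural$ can.

The upper bound is an instance of the next result, which was conjectured in \cite{JF} and first proved in \cite{JFGalois}. We give a new proof of it in Section~\ref{galois}, under the conventions of Section~\ref{foundations}.

\begin{theorem}[\cite{JFGalois}]\label{rational}
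If a finite group $G$ of automorphisms of a holomorphic vertex operator algebra $V$ preserves a $\bQ$-form of $V$, then $24\,\omega_V = 0$.
\end{theorem}

The original proof of Theorem~\ref{main} goes prime by prime. It uses five orbifold constructions of $V^\natural$, a T-duality for finite groups, the calculation of $\H^3(\Co_0,\rU(1))$ in \cite{JFT}, several cohomology groups found by computer, and a calculation with all the irreducible characters of $\bM$. None of these appears below. The closest earlier work is \cite{JFGalois}, which deduces Theorem~\ref{rational} from a formula for the anomaly of an arbitrary Galois conjugate theory. That argument builds an auxiliary theory with prescribed anomaly, by the gauging construction of Evans and Gannon \cite{EG}, and follows the Galois action through the construction. We keep only its starting point, that the \emph{vanishing} of an anomaly is Galois invariant. An elementary lemma, Lemma~\ref{splitting}, shows that this is already enough. No theory with prescribed anomaly has to be built, and the Galois action on twisted sectors is never computed.

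We work with vertex operator algebras, whereas \cite{JF} defines $\omega^\natural$ with conformal nets. The two definitions agree by the general comparison theorem in the recent preprint \cite{OA}. This is explained at the end of Section~\ref{foundations}, and is our only use of that theorem.

\subsection{Notation and conventions}

Names of finite groups and of conjugacy classes are those of the ATLAS \cite{ATLAS}, and $\bZ_n$ is the cyclic group of order $n$. Group cohomology is written additively. For finite $G$ we identify $\H^3(G,\rU(1))$ with $\H^4(G,\bZ)$. In particular $\H^3(\bZ_n,\rU(1))$ is cyclic of order $n$, generated by $x^2$, where $x$ is the first Chern class of a faithful character; so the $a$th power map of $\bZ_n$ acts on it as multiplication by $a^2$. A class on a factor of a direct product is also regarded, by pullback, as a class on the product. For an abelian group $A$ we put $\widehat A = \hom(A,\rU(1))$. We abbreviate ``vertex operator algebra over $\bC$'' to VOA.

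\subsection{Acknowledgments}

Several ideas below are borrowed. The Galois approach, Proposition~\ref{standard}(d) and Lemma~\ref{invariance} come from \cite{JFGalois}. It is well known that a cohomology class can be killed by an extension with abelian kernel (see \cite[\S2.7]{Tachikawa} and \cite{EG}). What Lemma~\ref{splitting} adds is control over which other classes die, in imitation of Amitsur's generic splitting fields \cite{Amitsur}. The property of the number $24$ that ends the proof of Theorem~\ref{rational} was brought into moonshine in \cite{CN}. Reading off anomalies of cyclic subgroups from McKay--Thompson series is a familiar device \cite{MO,JF}. The subgroup of order $16$ in Section~\ref{lower}, and the way its elements are identified, are taken from \cite{JF,JFT}. The idea of testing Chern classes on a small $2$-subgroup is credited in \cite{JF} to D.~Treumann.

\section{Orbifolds and their anomalies}\label{orbifolds}

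This section recalls the definition and formal properties of anomalies, and then proves Theorem~\ref{rational}. Nothing in the proof is specific to the Monster.

\subsection{Mathematical foundations}\label{foundations}

A VOA is \define{strongly rational} if it is simple, of CFT type, self-contragredient, rational and $C_2$-cofinite. It is \define{holomorphic} if moreover it is its own only simple module. Let $V$ be holomorphic of central charge $c$, and let $G \subset \Aut(V)$ be finite. For $g\in G$ put $T_g(\tau) = \tr(g\,q^{L_0-c/24};V)$, where $q = e^{2\pi i\tau}$. By \cite{DLM}, there is a unique simple $g$-twisted module $V(g)$, and its lowest weight $\rho_g$ is determined by
\begin{equation}\label{S}
 T_g(-1/\tau) = (\text{nonzero constant})\cdot q^{\rho_g - c/24} + \text{higher powers of } q.
\end{equation}
As is customary in orbifold theory, we consider only actions that are \define{positive}, meaning that $\rho_g>0$ for $g \neq 1$. Positivity passes to subgroups and to tensor products, and we will check it for the actions that we introduce.

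The fixed subalgebra $V^G$ is strongly rational, by \cite{CM} for solvable $G$ and by \cite{Riesen} in general. The modules over the algebra $V \in \Rep(V^G)$ form a fusion category with simple objects $V(g)$. It is equivalent to the category $\Vect^{\omega_V}[G]$ of $G$-graded vector spaces with associator $\omega_V \in \H^3(G,\rU(1))$, and this defines the anomaly. There is an equivalence of modular tensor categories
\begin{equation}\label{center}
 \Rep(V^G) \simeq \cZ(\Vect^{\omega_V}[G])
\end{equation}
with the Drinfel'd center, taking $V$ to the function algebra $\Fun(G,\bC)$ in degree $1 \in G$ \cite{Kirillov,McRae,DNR}. Simple conformal extensions of $V^G$ correspond to connected \'etale algebras in this category, and their representation categories to the categories of local modules \cite{HKL,CKM}. In particular, holomorphic extensions correspond to Lagrangian algebras.

We will use anomalies only through the following known properties.

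\begin{proposition}\label{standard}
Let $V$ and $W$ be holomorphic, and let $G \subset \Aut(V)$ and $G' \subset \Aut(W)$ be finite.
\begin{enumerate}
\item[(a)] The anomaly of a subgroup $H \subset G$ is $\omega_V|_H$.
\item[(b)] The anomaly of $G\times G'$ acting on $V \otimes W$ is $\omega_V + \omega_W$.
\item[(c)] If $g \in G$ has order $n$, then $\omega_V|_{\langle g\rangle}$ has the same order as $\exp(2\pi i n\rho_g) \in \rU(1)$.
\item[(d)] $\omega_V = 0$ if and only if $V^G$ has a holomorphic conformal extension $Y$ such that $\hom_{V^G}(V,Y)$ is one-dimensional.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Under \eqref{center}, $V^H$ is the algebra $\Fun(G/H,\bC)$. Its local modules form $\cZ(\Vect^{\omega_V|_H}[H])$, with $\Fun(G,\bC)$ corresponding to $\Fun(H,\bC)$ \cite[\S3.3]{DS}.

(b) We have $(V\otimes W)^{G\times G'} = V^G \otimes W^{G'}$, and the representation category of a tensor product is the Deligne product of those of the factors. See also \cite[\S7]{DNR}.

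(c) By (a) we may take $G = \langle g \rangle$. The map $\omega \mapsto \prod_{k=0}^{n-1}\omega(g,g^k,g)$ embeds $\H^3(G,\rU(1))$ in $\rU(1)$. Up to inversion, its value is the $n$th power of the twist of any simple object of degree $g$ in $\cZ(\Vect^\omega[G])$. Under \eqref{center} these objects are the simple summands of $V(g)$. Their weights lie in $\rho_g + \frac1n\bZ$, and the twist is $\exp(2\pi i L_0)$.

(d) The Lagrangian algebras in $\cZ(\Vect^{\omega_V}[G])$ are the algebras $L(H,\psi)$ attached to a subgroup $H \subset G$ and a trivialization $\psi$ of $\omega_V|_H$, and the degree-$1$ part of $L(H,\psi)$ is $\Fun(G/H,\bC)$ (\cite[\S3]{DS}, \cite[Corollary~2]{EG}). Thus $\hom(V,L(H,\psi))$ has dimension $[G:H]$. This can equal $1$ if and only if $\omega_V$ is trivial on all of $G$.
\end{proof}

It remains to compare with conformal nets. Take $V = V^\natural$ and $G \subset \bM$, and let $\mathcal A$ be the net of $V$. Then $V^G$ is unitary and its net is $\mathcal A^G$ \cite[Chapters~7 and~8]{CKLW}. According to \cite[Theorem~1.1]{OA}, for every unitary strongly rational VOA, Hilbert space completion is a braided tensor equivalence from its category of modules to the category of finite-index representations of its net. For $V^G$, this equivalence takes the module $V$ to the vacuum Hilbert space of $\mathcal A$. That object is the regular representation in the subcategory $\Rep(G)$. Its connected \'etale algebra structure is unique up to isomorphism, because every such algebra in $\Rep(G)$ is some $\Fun(G/H,\bC)$. In both formalisms the anomaly is the associator of the category of modules over this algebra. So the two anomalies agree, up to an automorphism of $G$ and a choice of sign convention. Neither ambiguity affects Theorem~\ref{main}.

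\subsection{Killing one class at a time}\label{killing}

\begin{lemma}\label{splitting}
Let $G$ be a finite group and $\alpha \in \H^3(G,\rU(1))$. There are a finite group $F$ and a surjection $\pi : F \to G$ with abelian kernel such that
$$\ker\bigl(\pi^* : \H^3(G,\rU(1)) \to \H^3(F,\rU(1))\bigr)$$
is a cyclic group containing $\alpha$.
\end{lemma}

\begin{proof}
We first find an infinite extension with this property. Let $\mu \subset \rU(1)$ be the group of all roots of unity, and define a $G$-module $A$ by the exact sequence
\begin{equation}\label{shift}
 0 \to \mu \to \Fun(G,\mu) \to A \to 0,
\end{equation}
where $\mu$ is included as the constant functions. The middle term is coinduced, so the connecting map $\delta : \H^2(G,A) \to \H^3(G,\mu) = \H^3(G,\rU(1))$ is an isomorphism. Write $\alpha = \delta\kappa$, and let $\widetilde G = A.G$ be the extension classified by $\kappa$, regarded as a discrete group. Let $I$ be the kernel of $\H^3(G,\rU(1)) \to \H^3(\widetilde G,\rU(1))$. The class $\kappa$ pulls back to zero on $\widetilde G$ and $\delta$ is natural, so $\alpha \in I$.

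Since $A$ is divisible and torsion, $\H_2(A,\bZ) = \bigwedge^2 A = 0$, and so $\H^2(A,\rU(1)) = 0$. In the Lyndon--Hochschild--Serre spectral sequence of $A.G$, the only differential that can hit $\H^3(G,\rU(1))$ is therefore the one from $\H^1(G,\widehat A)$. Hence $I$ is a quotient of $\H^1(G,\widehat A)$. The dual of \eqref{shift} is
$$ 0 \to \widehat A \to \Fun(G,\widehat\mu) \xrightarrow{\ \text{sum}\ } \widehat\mu \to 0,$$
whose long exact sequence gives $\H^1(G,\widehat A) \cong \widehat\mu/|G|\widehat\mu \cong \bZ_{|G|}$. So $I$ is cyclic.

Finally, $\widetilde G$ is locally finite and $\H_3(G,\bZ)$ is finite. Choose finitely many cycles in the bar complex of $\widetilde G$ whose classes map onto the image of $\H_3(\widetilde G,\bZ) \to \H_3(G,\bZ)$. Their entries, together with a lift of each element of $G$, generate a finite subgroup $F \subset \widetilde G$ for which $\H_3(F,\bZ)$ has the same image. As $\H^3(-,\rU(1)) = \hom(\H_3(-,\bZ),\rU(1))$, both $I$ and $\ker\pi^*$ are the annihilator of that image.
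\end{proof}

\subsection{Galois conjugation}\label{galois}

A \define{$\bQ$-form} of a VOA $X$ is a $\bQ$-subspace $X_\bQ$ with $X = \bC\otimes_\bQ X_\bQ$ that contains the vacuum and conformal vectors and is closed under all the products $u_nv$. Given a $\bQ$-form, each field automorphism $\sigma$ of $\bC$ acts on $X$ by the semilinear automorphism $\sigma \otimes 1$, which we also call $\sigma$.

\begin{lemma}\label{invariance}
Let $X$ be a holomorphic VOA with a $\bQ$-form. If a finite subgroup $H \subset \Aut(X)$ has zero anomaly, then so does $\sigma H \sigma^{-1}$.
\end{lemma}

\begin{proof}
Consider the change of scalars $Y \mapsto {}^\sigma Y = \bC \otimes_{\sigma} Y$. The axioms of VOAs and of their admissible modules are identities with rational coefficients, so this operation preserves VOAs, modules, holomorphicity, and dimensions of $\hom$ spaces. The $\bQ$-form identifies ${}^\sigma X$ with $X$ and ${}^\sigma(X^H)$ with $X^{\sigma H\sigma^{-1}}$. If $Y \supset X^H$ is as in Proposition~\ref{standard}(d), then so is ${}^\sigma Y \supset X^{\sigma H\sigma^{-1}}$.
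\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Write $\omega = \omega_V$ and let $N$ be its order. We will show that $a^2 \equiv 1 \pmod N$ for every $a$ prime to $N$. Then $N$ divides $24$, since $2$, $4$, $8$ and $3$ are the only prime powers with this property.

We use two auxiliary actions. Both are built from the lattice VOA $V_{E_8}$, with its standard $\bQ$-form, which is graded by the lattice $E_8$.

For the first, fix a root $r \in E_8$ and put $\zeta = e^{2\pi i/N}$. Let $t \in \Aut(V_{E_8})$ multiply the part of degree $\lambda \in E_8$ by $\zeta^{(r,\lambda)}$. It has order $N$. The twisted modules for its nontrivial powers are built on the cosets $E_8 + kr/N$ with $0<k<N$. These do not contain $0$, so the action is positive. For $\lambda \in E_8$ we have
$$ \tfrac12\bigl(\lambda + \tfrac rN,\lambda + \tfrac rN\bigr) \in \tfrac1{N^2} + \tfrac1N\bZ.$$
By Proposition~\ref{standard}(c), the anomaly $\beta$ of $\langle t\rangle$ has order $N$.

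Now apply Lemma~\ref{splitting} to the class $\omega+\beta$ on $G \times \langle t\rangle$. It gives a surjection $\pi : F \to G \times \langle t \rangle$ such that $\ker \pi^*$ is cyclic and contains $\omega + \beta$.

The second action serves only to make $F$ act faithfully. Let $F$ permute the factors of $V_{E_8}^{\otimes |F|}$ by the regular action, and let $W$ be the $|F|$th tensor power of this VOA, with the diagonal action. This action preserves the $\bQ$-form, and it is positive because a cycle of length $\ell$ contributes $\frac{8}{24}(\ell - \ell^{-1})$ to the lowest weight \cite{BDM}. By Proposition~\ref{standard}(a,b) its anomaly lies in $|F|\cdot\H^3(F,\rU(1)) = 0$.

The group $G \times \langle t\rangle \times F$ thus acts on $X = V \otimes V_{E_8} \otimes W$ with anomaly $\omega+\beta$. For $a$ prime to $N$, let $\phi_a$ be the automorphism $(g,t^k) \mapsto (g,t^{ak})$ of $G \times \langle t\rangle$. By Proposition~\ref{standard}(a), the subgroup
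$$ F_a = \{(\phi_a(\pi(f)),f) : f \in F\} \cong F \quad\text{has anomaly}\quad \pi^*\phi_a^*(\omega+\beta) = \pi^*(\omega + a^2\beta).$$
For $a=1$ this is zero. Choose $\sigma \in \Aut(\bC)$ with $\sigma(\zeta) = \zeta^a$. On $X$ it commutes with $G$ and with $F$, while $\sigma t\sigma^{-1} = t^a$. Hence $\sigma F_1\sigma^{-1} = F_a$, and Lemma~\ref{invariance} gives $\pi^*(\omega + a^2\beta) = 0$.

So $\omega+\beta$ and $\omega + a^2\beta$ lie in the same cyclic group $\ker\pi^*$. Both have order $N$, and therefore
$$ \omega + a^2\beta = k(\omega+\beta)$$
for some integer $k$. Restricting to $G$ gives $k \equiv 1 \pmod N$, and restricting to $\langle t\rangle$ gives $k \equiv a^2 \pmod N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{monster}

Besides a few entries of the ATLAS, quoted where they are needed, we use two facts about the moonshine module:
\begin{enumerate}
\item $V^\natural$ is holomorphic of central charge $24$ \cite{Dong,DLM}, and its construction provides an $\bM$-invariant $\bQ$-form (\cite{FLM}; see also \cite{Carnahan});
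\item its McKay--Thompson series $T_g$ are the functions listed in \cite{CN}, by \cite{Borcherds}.
\end{enumerate}
It is a standard consequence of the second fact and \eqref{S} that the action of $\bM$ is positive. Indeed, $\rho_g = 1 - 1/N$ if $T_g$ has level $N$ and is invariant under $\tau \mapsto -1/N\tau$, and $\rho_g \geq 1$ otherwise \cite{Tuite}. The first fact and Theorem~\ref{rational} now give
$$24\,\omega^\natural = 0.$$

\subsection{The primes $2$ and $3$}\label{lower}

\begin{lemma}\label{cyclic}
For $g$ in class $3\rC$, $4\rC$, $4\rD$, the restriction $\omega^\natural|_{\langle g\rangle}$ has order $3$, $1$, $2$ respectively.
\end{lemma}

\begin{proof}
The function $j^{1/3}$ is invariant under $\tau \mapsto -1/\tau$, and $\eta(-1/\tau) = \sqrt{\tau/i}\,\eta(\tau)$. With \eqref{S}, this gives the following table, in which $n$ is the order of $g$.
$$\renewcommand\arraystretch{1.25}
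\begin{array}{c||c|c|c|c}
 g & T_g(\tau) & T_g(-1/\tau) & \rho_g & n\rho_g \\ \hline
 3\rC & j(3\tau)^{1/3} & q^{-1/9} + \cdots & 8/9 & 8/3 \\
 4\rC & 8 + \eta(\tau)^8/\eta(4\tau)^8 & 8 + 256\,q^{1/4} + \cdots & 1 & 4 \\
 4\rD & \eta(2\tau)^{12}/\eta(4\tau)^{12} & 64\,q^{1/8} + \cdots & 9/8 & 9/2
\end{array}$$
Apply Proposition~\ref{standard}(c).
\end{proof}

\begin{lemma}\label{eight}
The order of $\omega^\natural$ is divisible by $8$.
\end{lemma}

\begin{proof}
An element $h$ of class $7\rB$ has centralizer $7^{1+4}{:}2A_7$. A Sylow $2$-subgroup of this centralizer is the binary dihedral group $2D_8$ of order $16$. Let $g \in 2D_8$ have order $4$. Then $gh$ has order $28$ and $(gh)^4 \in 7\rB$. By the power maps of $\bM$ \cite{ATLAS,CN}, the only such class is the one with symbol $28|2{+}14$, and its seventh power is $4\rD$. So $\langle g \rangle$ is generated by an element of class $4\rD$.

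For a finite subgroup $H \subset \SU(2)$, the Gysin sequence shows that $\H^4(H,\bZ)$ is cyclic of order $|H|$, generated by $c_2(\bC^2)$. Restriction from $2D_8$ to $\langle g\rangle$ is therefore the reduction map $\bZ_{16} \to \bZ_4$. By Lemma~\ref{cyclic}, $\omega^\natural|_{2D_8} \in \bZ_{16}$ is congruent to $2$ modulo $4$, and so has order $8$.
\end{proof}

Lemma~\ref{cyclic} also shows that the order of $\omega^\natural$ is divisible by $3$. Hence that order is exactly $24$.

\subsection{Chern and Pontryagin classes}\label{chern}

The Monster is perfect and has trivial Schur multiplier, so each of its real representations is spin and has a class $\frac{p_1}2$. Each complex representation $R$ has trivial determinant, so its underlying real representation satisfies $\frac{p_1}2(R_\bR) = -c_2(R)$. It therefore suffices to show that $\omega^\natural \neq \pm\frac{p_1}2(R)$ for real $R$.

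Fix $z$ in class $2\rB$. Its centralizer is a perfect group $C = Q.\Co_1$, where $Q = 2^{1+24}_+$ has center $\langle z\rangle$. The group $Q$ has a unique irreducible representation on which $z$ acts by $-1$. It has dimension $m = 2^{12}$ and is defined over $\bR$; let $S$ be its real form.

We recall why $S$ does not extend to $C$. In the construction of \cite{FLM}, the $(-1)$-eigenspace of $z$ on $V_2^\natural$ is $S \otimes_\bR \mathfrak h$, where $\mathfrak h$ is the complexified Leech lattice with its projective action of $\Co_1$. An extension of $S$ would make $\hom_Q(S,S\otimes_\bR\mathfrak h) = \mathfrak h$ into a nontrivial linear representation of $\Co_1$ of dimension $24$, and there is none.

\begin{lemma}\label{spin}
Every real representation $R_-$ of $C$ on which $z$ acts by $-1$ is spin.
\end{lemma}

\begin{proof}
Assume $R_- \neq 0$. Write $R_- = S \otimes_\bR U$ as a Euclidean space, with $Q$ acting on the first factor, and let $n = \dim U$. Given $y \in C$, the uniqueness of $S$ provides $y_S \in \rO(S)$ inducing the same automorphism of $Q$ as $y$ does. By Schur's lemma, $y$ acts on $R_-$ as $y_S \otimes y_U$ for some $y_U \in \rO(U)$. The group of all such tensor products has abelian component group. Since $C$ is perfect, it maps into the identity component $K$, which is the image of $\SO(S)\times\SO(U)$.

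If $n$ were odd, $K$ would be isomorphic to $\SO(S)\times \SO(U)$, and the first projection would extend $S$ to $C$. So $n$ is even, and $K = (\SO(S)\times\SO(U))/{\pm}(1,1)$. Then $\pi_1K$ is generated by three loops: a full turn in one plane of $S$; a full turn in one plane of $U$; and
$$e^{\theta J_S}\otimes e^{\theta J_U}, \qquad 0 \leq \theta \leq \pi,$$
where $J_S$ and $J_U$ are orthogonal complex structures on $S$ and $U$. On $R_-$, each of these loops makes one full turn in a number of mutually orthogonal planes and fixes their complement. The three numbers are $n$, $m$ and $mn/4$. All are even, so $\pi_1 K \to \pi_1\SO(R_-) = \bZ_2$ is zero, and $K$ lifts to $\Spin(R_-)$.
\end{proof}

\begin{lemma}\label{allornone}
Let $R$ be a real representation of $\bM$. Then $\frac{p_1}2(R)|_{\langle g\rangle}$ vanishes either for every $g \in \bM$ with $g^2 = z$, or for none.
\end{lemma}

\begin{proof}
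Split $R|_C = R_+ \oplus R_-$ into the eigenspaces of $z$. Both $R$ and $R_-$ are spin, hence so is $R_+$. Fix a lift $C \to \Spin(R_+)$. It sends $z$ to a sign $\epsilon = \pm1$.

Let $g^2 = z$, so that $g \in C$. On $R_+$, the element $g$ has square $1$ and determinant $1$, so it is a half turn in some number $k$ of orthogonal planes. Its lifts $\pm e_1\cdots e_{2k} \in \Spin(R_+)$ square to $(-1)^k$, and therefore $(-1)^k = \epsilon$. On $R_-$, it is a quarter turn in $d = \frac12\dim R_-$ planes, and $d$ is a multiple of~$2^{11}$.

If $\rU(1)$ acts on a real vector space with rotation numbers $v_i \in \bZ$ of even sum, then the representation is spin and $\frac{p_1}2 = \frac12\sum v_i^2\,x^2$. Now $R|_{\langle g\rangle}$ is the restriction to $\bZ_4 \subset \rU(1)$ of such a representation, with $d$ rotation numbers equal to $1$ and $k$ equal to $2$. (Adding $4$ to one of the $v_i$ gives the other spin structure on $R|_{\langle g\rangle}$, and does not change $\frac12\sum v_i^2$ modulo $4$.) Thus
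$$ \tfrac{p_1}2(R)|_{\langle g\rangle} = \bigl(\tfrac d2 + 2k\bigr)x^2 = 2k\,x^2 \in \H^4(\bZ_4,\bZ).$$
This vanishes if and only if $\epsilon = 1$, a condition that does not involve $g$.
\end{proof}

The classes $4\rC$ and $4\rD$ both square to $2\rB$ \cite{ATLAS}, so each contains a square root of $z$. By Lemma~\ref{cyclic}, $\omega^\natural$ vanishes on the subgroup generated by the first and not on the subgroup generated by the second. By Lemma~\ref{allornone}, it is not $\pm\frac{p_1}2(R)$ for any $R$. Theorem~\ref{main} is proved. \qed

\subsection{Further remarks}

The proof needs VOA anomalies only for solvable groups. Indeed, it is enough to apply Theorem~\ref{rational} to the Sylow subgroups of $\bM$, for which the group $F$ is solvable, and Lemma~\ref{cyclic} concerns cyclic groups. If $\omega^\natural$ is defined by conformal nets, as in \cite{JF}, one may therefore rely on \cite{CM} and omit \cite{Riesen}.

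Chern and fractional Pontryagin classes do occur as anomalies of other actions. If $L$ is a faithful character of a cyclic group, then $c_2(L\oplus\bar L) = -x^2$, and $\frac{p_1}2$ of the underlying real representation is $x^2$. Taking direct sums shows that every anomaly of a cyclic group, for instance the class $\beta$ of Section~\ref{galois}, is of both kinds. This is why Section~\ref{chern} compares two cyclic subgroups inside the larger group $C$.

\end{document}
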